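\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}

\begin{document}

\title{Costs, cones, and the reconstruction of continuous theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
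  We give a short proof of Ben Yaacov's reconstruction theorem.
  The theorem attaches an open Polish groupoid to each theory in a countable language, continuous or classical, so that two theories are bi-interpretable exactly when their groupoids are isomorphic.
  A theory bi-interpretable with the given one can be read off the groupoid, and for a complete theory the basis of the groupoid is the Lelek fan.

  The groupoid consists of types in a sort whose members code models, and the main difficulty is to show that this sort is canonical.
  We present it as the cone over an additive cost function.
  Two such cones then differ by a permutation of the coordinates followed by a translation, while a change of language merely adds or removes redundant coordinates.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The subject of this paper is the classification of first order theories, up to bi-interpretation, by topological groupoids.
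We ask for a groupoid $\bG(T)$ that is unchanged when $T$ is replaced with a bi-interpretable theory, and from which such a theory can be built back.

For a classical $\aleph_0$-categorical theory, the automorphism group of the countable model does the job, by a theorem of Coquand published by Ahlbrandt and Ziegler \cite{AZ}.
Ben Yaacov and Ka\"ichouh \cite{BK} proved the continuous analogue, and Ben Yaacov and Tsankov \cite{BT} have recently treated locally $\aleph_0$-categorical structures.
Groupoids were brought into this picture in \cite{BY1}, which covers complete classical theories and some continuous ones.
The general case was settled by Ben Yaacov in \cite{BY2}: every theory $T$ in a countable language has a complete bi-interpretation invariant $\bG^*(T)$, which is an open Polish groupoid, and whose basis is the Lelek fan when $T$ is complete.

The groupoid $\bG^*(T)$ is built from a sort of sequences of approximate witnesses.
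Each sequence comes with a bound on its errors, and all those with an infinite bound are collapsed to one point.
Two parts of the proof in \cite{BY2} are long.
One shows that this sort does not depend on any choices, by characterising it as the universal \emph{star sort}, in terms of sub-homogeneous correspondences.
The other shows that the binary relations on it interpret $T$, using limits of increasing chains of sorts.

We prove the same theorem, for the same groupoid, without either part.
The main change is that we add up the errors of the witnesses, rather than take their supremum.
A summable perturbation of the errors then changes the total by a formula, and a translation absorbs this change.
The total is best described by its marginals on finite sets of coordinates, since this description does not mention their order.
Uniqueness thus becomes a plain back-and-forth between two sets of indices.
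As for the interpretation of $T$, we observe that each basic sort sits inside a quotient of the sort of codes, obtained by keeping a single coordinate.

Several ingredients are borrowed.
The collapse of infinite errors, the definition of the groupoid, and the recovery of binary formulas as UCC functions come from \cite{BY2}, and our Lemma~\ref{lem:Codes}, Proposition~\ref{prp:Groupoid} and Proposition~\ref{prp:UCC} adapt arguments given there.
Sufficient families of sorts, and the idea of selecting witnesses among the coordinates, go back to \cite{BY1}.
Our costs are a definable version of the cost measures of min-plus probability \cite{AQV,Akian}.
Lemma~\ref{lem:BackAndForth} has the same shape as the uniqueness theorem for Lelek functions of Dijkstra and van Mill \cite{DvM}, and its proof is an approximate back-and-forth of the kind familiar from Fra\"iss\'e theory (see \cite{KK} for the Lelek fan).
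No result of these papers is assumed.
We only rely on basic continuous logic and, in order to name the basis, on the uniqueness of the Lelek fan.

In Section~\ref{sec:Sorts} we fix our conventions regarding sorts.

In Section~\ref{sec:Costs} we define \emph{costs} and their \emph{cones}.
In Section~\ref{sec:Rich} we show that \emph{rich} costs exist, and that they all have the same cone.
This is the heart of the paper.

In Section~\ref{sec:Groupoid} we check that the points of this cone code models, and form the groupoid.
In Section~\ref{sec:Reconstruction} we recover the theory from it, which gives the main result, Theorem~\ref{thm:Main}.

Finally, in Section~\ref{sec:Further} we identify the basis with the Lelek fan, and our groupoid with $\bG^*(T)$.
The auxiliary results of \cite{BY2} on general coding sorts, star sorts and Skolem sorts are neither used nor reproved.

\section{Sorts and definable maps}
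\label{sec:Sorts}

Throughout, $T$ is a consistent theory in continuous logic, not necessarily complete, in a countable and possibly many-sorted language $\cL$.
Our references for continuous logic are \cite{BBHU,BU}.
Formulas are real-valued, closed under uniform limits, and taken up to equivalence modulo $T$.
Identities and inequalities between formulas are meant to hold in all models of $T$, and \emph{definable} means definable without parameters.
We identify $n \in \bN$ with $\{0,\ldots,n-1\}$.

The \emph{basic sorts} are the sorts of $\cL$, together with the constant sort $2 = \{0,1\}$.
A \emph{sort} is anything obtained from these by countable products, (completed) quotients by definable pseudo-distances, and non-empty definable subsets.
A subset is definable if the distance to it is a formula, and in that case one may quantify over it.
The interval $[0,\infty]$, with the distance $|e^{-t} - e^{-s}|$, is a quotient of $2^\bN$ and hence a sort.
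Each of its points is definable.

A map $f$ between sorts is \emph{definable} if $d(f(x),y)$ is a formula, or equivalently, if its graph is the zero-set of a formula.
We call it \emph{surjective} if it is so in all $\aleph_1$-saturated models.
The following standard facts will be used without mention.

\begin{fct}
  \label{fct:Standard}
  \begin{enumerate}
  \item The type space $\tS_E(T)$ of a sort $E$ is compact and metrisable, and the formulas on $E$ are the continuous functions on $\tS_E(T)$.
    In particular, they form a separable space in the uniform norm.
  \item A formula on a countable product is a uniform limit of formulas in finitely many coordinates.
    A formula on a definable subset extends to the ambient sort.
    A formula or a definable map passes to a quotient as soon as it respects the equivalence relation in all models.
  \item A definable surjection identifies its target with a quotient of its domain.
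    A definable injection identifies its domain with a definable subset of its target.
    A map that is both has a definable inverse.
  \item Any two definable distances on a sort are uniformly equivalent.
  \end{enumerate}
\end{fct}

\begin{dfn}
  \label{dfn:Sufficient}
  A countable family of sorts $\cS$ is \emph{sufficient} if every sort is in definable bijection with a definable subset of a quotient of a countable product of members of $\cS$.
\end{dfn}

The basic sorts form a sufficient family, because the sorts of this shape are closed under the three operations.
For products and subsets this is clear.
For quotients, note that a definable pseudo-distance $\rho$ on a definable subset $E \subseteq D$ extends to one on $D$: extend $\rho$ as a formula, and take $\sup_{z \in E} |\rho(z,x) - \rho(z,y)|$.

We use the notion of bi-interpretation of \cite{BY2}.
An \emph{interpretational expansion} of $T$ is obtained by naming some sorts of $T$, along with the maps that identify them as such, and some formulas and definable maps.
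Two theories are \emph{bi-interpretable} if they have an interpretational expansion in common.
This is an equivalence relation.
Bi-interpretable theories have the same sorts, carrying the same formulas, and therefore the same type spaces, definable closures and sufficient families.

\section{Costs and cones}
\label{sec:Costs}

Let $(E_i : i \in I)$ be a countable family of sorts and let $X = \prod_{i \in I} E_i$.
For $x \in X$ and $J \subseteq I$ we write $x_J = (x_i : i \in J)$.
The letters $F$ and $F'$ always stand for finite sets of indices.

\begin{dfn}
  \label{dfn:Cost}
  A \emph{cost} on $X$ is a family $r$ of formulas $r_F(x_F)$, one for each finite $F \subseteq I$, such that
  \begin{gather*}
    r_\emptyset = 0, \qquad r_F = \inf_{x_{F' \setminus F}} r_{F'} \quad \text{whenever } F \subseteq F'.
  \end{gather*}
  In particular, $0 \leq r_F \leq r_{F'}$.
  The \emph{total cost} of $x \in X$ is
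  \begin{gather*}
    r(x) = \sup_F \, r_F(x_F) \in [0,\infty].
  \end{gather*}
  For $J \subseteq I$, the formulas $r_F$ with $F \subseteq J$ form a cost $r|_J$ on $\prod_{i \in J} E_i$.
\end{dfn}

Say that a formula $\varphi(x,y)$ is \emph{normalised} (in $y$) if $\inf_y \varphi = 0$.
If $i \notin F$, then the increment $r_{F \cup \{i\}} - r_F$ is normalised in $x_i$.
Conversely, suppose that $I = \bN$, that $r_0 = 0$, and that each $r_{n+1} - r_n$ is a formula in $x_{\leq n}$, normalised in $x_n$.
Then the formulas $r_n$ belong to a unique cost, given by $r_F = \inf_{x_{n \setminus F}} r_n$ for any $n \supseteq F$.

\begin{lem}
  \label{lem:Extension}
  Let $r$ be a cost, $M \vDash T$ and $\eps > 0$.
  Every finite tuple $a_F$ in $M$ extends to some $a \in X(M)$ such that $r(a) \leq r_F(a_F) + \eps$.
\end{lem}
\begin{proof}
  Add the missing coordinates one at a time.
  Since the increments are normalised, the $n$th new coordinate can be chosen so as to raise the cost by at most $2^{-n-1} \eps$.
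\end{proof}

\begin{dfn}
  \label{dfn:Cone}
  The \emph{cone} $C(r)$ of a cost $r$ is obtained from the set
  \begin{gather*}
    Y = \bigl\{ (x,t) \in X \times [0,\infty] : r(x) \leq t \bigr\}
  \end{gather*}
  by collapsing $X \times \{\infty\}$ to a single point.
  We call this point the \emph{root} and denote it by $\infty$.
\end{dfn}

\begin{lem}
  \label{lem:Cone}
  The cone $C(r)$ is a sort.
  For $J \subseteq I$, the projection $(x,t) \mapsto (x_J,t)$ is a definable surjection $C(r) \rightarrow C(r|_J)$.
\end{lem}
\begin{proof}
  The set $Y_F = \{(x,t) : r_F(x_F) \leq t\}$ contains $Y$.
  It is the image of the definable map $(x,t) \mapsto \bigl(x, \max(t, r_F(x_F))\bigr)$, so the distance to $Y_F$ is a formula.
  Given $(a,t) \in Y_F(M)$ and $\eps > 0$, Lemma~\ref{lem:Extension} yields $(b,t+\eps) \in Y(M)$ with $b_F = a_F$.
  Sequences that agree on a large $F$ are close, so $d(\cdot,Y_F) \rightarrow d(\cdot,Y)$ as $F$ grows, uniformly over all models.
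  Hence $Y$ is definable.
  The cone is its quotient by the definable pseudo-distance
  \begin{gather*}
    |e^{-t} - e^{-s}| + \sup_{z \in X} \, \bigl| e^{-t} d(x,z) - e^{-s} d(y,z) \bigr|
  \end{gather*}
  between $(x,t)$ and $(y,s)$.
  Completion adds no points, since a Cauchy sequence either tends to the root or is Cauchy in $Y$.

  The projection is definable on $Y$ and respects the collapse.
  Let $(a_J,t) \in C(r|_J)$.
  For every $F$ we have $\inf_{x_{F \setminus J}} r_F(a_{F \cap J}, x_{F \setminus J}) = r_{F \cap J}(a_{F \cap J}) \leq t$.
  By compactness, in an $\aleph_1$-saturated model $a_J$ extends to some $a$ with $r(a) \leq t$.
\end{proof}

\section{Rich costs}
\label{sec:Rich}

A cost is rich if every conceivable increment occurs in it, up to a small error.

\begin{dfn}
  \label{dfn:Rich}
  Let $\cS$ be a non-empty countable family of sorts.
  A cost $r$ on $\prod_{i \in I} E_i$ is \emph{rich over $\cS$} if all the $E_i$ belong to $\cS$, and the following holds.
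  For every finite $F \subseteq I$, every normalised formula $\varphi(x_F,y)$ with $y$ in a sort $E \in \cS$, and every $\eps > 0$, there is $i \in I \setminus F$ such that $E_i = E$ and
  \begin{gather*}
    \bigl| r_{F \cup \{i\}} - r_F - \varphi(x_F,x_i) \bigr| \leq \eps.
  \end{gather*}
\end{dfn}

\begin{lem}
  \label{lem:Existence}
  There exists a rich cost over every such family $\cS$.
\end{lem}
\begin{proof}
  Let $(E_n : n \in \bN)$ list each member of $\cS$ infinitely often.
  For each $F \subseteq \bN$ and $E \in \cS$, choose a countable dense set of normalised formulas $\varphi(x_F,y)$ with $y$ in $E$.
  This gives countably many triples $(F,E,\varphi)$.
  Assign distinct indices $n$ to them, with $F \subseteq n$ and $E_n = E$, and put $r_{n+1} = r_n + \varphi(x_F,x_n)$.
  For the remaining $n$, put $r_{n+1} = r_n$.
  Starting from $r_0 = 0$, this defines a cost.
  If $n$ is assigned to $(F,E,\varphi)$, then taking the infimum over $x_{n \setminus F}$ gives $r_{F \cup \{n\}} = r_F + \varphi(x_F,x_n)$.
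\end{proof}

\begin{rmk}
  \label{rmk:Language}
  Over the basic sorts, the construction can be made to depend on $\cL$ alone.
  Indeed, a formula $\varphi$ that is normalised modulo $T$ is equivalent modulo $T$ to $\varphi - \inf_y \varphi$, which is normalised in all $\cL$-structures.
  A cost that is rich for the empty theory is therefore rich for every $\cL$-theory.
\end{rmk}

A sequence of finite cost contains approximate witnesses for all formulas.
What matters most is that the positions of these witnesses only depend on a bound for the cost.

\begin{lem}
  \label{lem:Witness}
  Let $r$ be rich over $\cS$, and let $\varphi(x_F,y_0,\ldots,y_{n-1})$ be a formula, with each $y_k$ in a sort from $\cS$.
  For all $t < \infty$ and $\eps > 0$ there are indices $j_0,\ldots,j_{n-1}$ such that
  \begin{gather*}
    r(x) \leq t \quad \Longrightarrow \quad \varphi(x_F,x_{j_0},\ldots,x_{j_{n-1}}) \leq \inf_{y_{<n}} \varphi(x_F,y_{<n}) + \eps.
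  \end{gather*}
\end{lem}
\begin{proof}
  Assume first that $n = 1$.
  Let $\psi = \varphi - \inf_{y_0} \varphi$ and $K = (t+1)/\eps$.
  Richness, applied to $K\psi$ with error $1$, gives an index $j$ such that $r(x) \leq t$ implies
  \begin{gather*}
    K \psi(x_F,x_j) \leq r_{F \cup \{j\}} - r_F + 1 \leq t + 1,
  \end{gather*}
  as desired.
  In general, choose $j_0, j_1, \ldots$ in turn, applying this case with error $\eps/n$ to the formula $\inf_{y_{>k}} \varphi(x_F, x_{j_0}, \ldots, x_{j_{k-1}}, y_k, y_{>k})$.
\end{proof}

Let us say that two cones are \emph{isomorphic} if there is a definable bijection between them that sends root to root.
We compare rich costs first over one family of sorts, and then over two nested families.

\begin{lem}
  \label{lem:BackAndForth}
  If $r$ and $s$ are both rich over $\cS$, then $C(r)$ and $C(s)$ are isomorphic.
\end{lem}
\begin{proof}
  Let $I$ and $J$ be the index sets of $r$ and $s$, each well-ordered in type $\omega$.
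  We construct enumerations $(i_n)$ of $I$ and $(j_n)$ of $J$, without repetitions, such that $i_n$ and $j_n$ carry the same sort.
  Call both of the corresponding variables $x_n$, and write $r_n = r_{\{i_k : k < n\}}$ and $s_n = s_{\{j_k : k < n\}}$.
  We shall ensure that
  \begin{gather}
    \label{eq:Increments}
    \bigl| (s_{n+1} - s_n) - (r_{n+1} - r_n) \bigr| \leq 2^{-n}.
  \end{gather}
  For even $n$, let $i_n$ be the first unused member of $I$.
  The increment $r_{n+1} - r_n$ is normalised, so the richness of $s$ provides $j_n$.
  For odd $n$, exchange the roles of $r$ and $s$.

  The two costs now live on the same product.
  By \eqref{eq:Increments}, the formulas $s_n - r_n$ converge uniformly to a formula $h$.
  Since $r_n(x)$ increases to $r(x)$ and $s_n(x)$ increases to $s(x)$, we have $s(x) = r(x) + h(x)$ for every $x$, including when the costs are infinite.
  Therefore
  \begin{gather*}
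    (x,t) \longmapsto \bigl(x, t + h(x)\bigr)
  \end{gather*}
  is a definable bijection from $\{r(x) \leq t\}$ onto $\{s(x) \leq t\}$.
  It and its inverse preserve the condition $t = \infty$, so it induces an isomorphism of the cones.
\end{proof}

\begin{lem}
  \label{lem:Restriction}
  Let $\cS \subseteq \cS'$, with $\cS$ sufficient.
  Let $r$ be rich over $\cS'$, and let $J = \{i \in I : E_i \in \cS\}$.
  Then $r|_J$ is rich over $\cS$, and the projection $C(r) \rightarrow C(r|_J)$ is an isomorphism.
\end{lem}
\begin{proof}
  The first assertion is immediate from the definition.
  By Lemma~\ref{lem:Cone}, it remains to show that the projection is injective.
  So let $r(a), r(b) \leq t < \infty$ with $a_J = b_J$, and fix $i \in I$ and $\eps > 0$.

  We may view $E_i$ as a definable subset of a quotient of a countable product $P$ of members of $\cS$.
  Let $q$ denote the quotient map.
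  The formula $d(x_i, q(y))$ on $E_i \times P$ is normalised, and it lies within $\eps$ of a formula $\varphi(x_i,y_{<n})$ in finitely many coordinates.
  Thus $\inf_{y_{<n}} \varphi \leq \eps$.
  By Lemma~\ref{lem:Witness} there is a tuple $\bar\jmath$ of indices, necessarily in $J$, such that
  \begin{gather*}
    \varphi(a_i, a_{\bar\jmath}) \leq 2\eps \qquad \text{and} \qquad \varphi(b_i, b_{\bar\jmath}) \leq 2\eps.
  \end{gather*}
  Extend $a_{\bar\jmath} = b_{\bar\jmath}$ arbitrarily to some $c \in P$.
  Then both $a_i$ and $b_i$ are within $3\eps$ of $q(c)$.
  Since $\eps$ is arbitrary, $a_i = b_i$.
\end{proof}

\begin{thm}
  \label{thm:Uniqueness}
  All rich costs over sufficient families of sorts have isomorphic cones.
\end{thm}
\begin{proof}
  Let $\cS_0$ and $\cS_1$ be sufficient, and let $r$ be rich over $\cS_0 \cup \cS_1$.
  By Lemmas \ref{lem:Restriction} and~\ref{lem:BackAndForth}, the cone of any rich cost over $\cS_0$, or over $\cS_1$, is isomorphic to $C(r)$.
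\end{proof}

\section{The groupoid of codes}
\label{sec:Groupoid}

\begin{conv}
  \label{conv:Cone}
  From here on, $r$ is a rich cost over the basic sorts, and $C = C(r)$.
\end{conv}

\begin{lem}
  \label{lem:Codes}
  Let $M \vDash T$.
  \begin{enumerate}
  \item If $u = (a,t) \in C(M)$ is not the root, then the closure of $\{a_i : i \in I\}$ is a separable elementary substructure $M_u \preceq M$, and $\dcl(u) = \dcl(M_u)$.
    We say that $u$ is a \emph{code} for $M_u$.
  \item If $M$ is separable, then the codes for $M$ are dense in $C(M)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:Witness}, the set $\{a_i : i \in I\}$ passes the Tarski--Vaught test.
  As $t$ is finite and definable, $u$ and $a$ are interdefinable.
  This proves (i).

  For (ii), the root is a limit of other points, so it is enough to approximate $(a,t) \in C(M)$ with $t < \infty$.
  Fix $F$, $\eps > 0$, and a sequence $(c_n)$ that is dense in every basic sort of $M$.
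  Extend $a_F$ to a sequence $b$ as in Lemma~\ref{lem:Extension}, but after the $n$th step insert an additional one.
  Namely, apply richness to the zero formula, to find an unused index $i$, of the same sort as $c_n$, whose increment is uniformly as small as we wish, and put $b_i = c_n$.
  We can keep the sum of all the increments below $\eps$.
  Then $(b,t+\eps)$ is a code for $M$, and it is close to $(a,t)$ when $F$ is large and $\eps$ is small.
\end{proof}

A groupoid $\bG$ is viewed as its set of arrows, and its \emph{basis} $\bB \subseteq \bG$ is the set of identity arrows.
A \emph{topological groupoid} has continuous composition and inversion.
It is \emph{open} if the target map $\tau \colon \bG \rightarrow \bB$, $\tau(g) = g g^{-1}$, is open.

\begin{dfn}
  \label{dfn:Groupoid}
  Letting $u$ and $v$ range over $C$ in all models of $T$, define the following subspaces of $\tS_{C \times C}(T)$:
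  \begin{gather*}
    \bG^\circ = \bigl\{ \tp(u,v) : u,v \neq \infty, \ \dcl(u) = \dcl(v) \bigr\},
    \\
    \bG = \bG(T) = \bG^\circ \cup \bigl\{ \tp(u,v) : u = v = \infty \bigr\}.
  \end{gather*}
  The operations are $\tp(u,v) \tp(v,w) = \tp(u,w)$ and $\tp(u,v)^{-1} = \tp(v,u)$.
  We identify $\bB = \tS_C(T)$ with a subspace of $\bG$, through $\tp(u) \mapsto \tp(u,u)$.
\end{dfn}

Elementary substructures are definably closed in the basic sorts.
Therefore $\tp(u,v) \in \bG^\circ$ if and only if $u$ and $v$ are codes for the same model.
Every type is realised in a separable model, so by Lemma~\ref{lem:Codes}, $\bG^\circ$ is dense in $\tS_{C \times C}(T)$.

\begin{prp}
  \label{prp:Groupoid}
  The space $\bG$ is an open Polish topological groupoid, with basis $\bB$.
\end{prp}
\begin{proof}
  If $g = \tp(u,v)$ and $h = \tp(v,w)$ belong to $\bG$, then $u \in \dcl(v)$, so $g$ and $h$ determine $\tp(u,v,w)$.
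  Composition is thus well defined, and the groupoid axioms follow.
  Inversion is clearly continuous.
  Suppose that $g_n \rightarrow g$ and $h_n \rightarrow h$ in $\bG$, with $g_n h_n$ defined, and let $p_n \in \tS_{C^3}(T)$ be the type determined by $g_n$ and $h_n$.
  Any accumulation point of $(p_n)$ restricts to $g$ and to $h$, so it is the type that they determine.
  By compactness $(p_n)$ converges to this type, whence $g_n h_n \rightarrow gh$.

  Consider the open set of types of pairs $u = (x,t)$, $v = (y,s)$ with $t,s < \infty$.
  If $E_i = E_j$, then $d(x_i,y_j)$ is a continuous function on this set, because $e^{-t-s} d(x_i,y_j)$ is a formula on $C \times C$.
  The equality $M_u = M_v$ says that
  \begin{gather*}
    \inf_{j : E_j = E_i} d(x_i,y_j) = \inf_{j : E_j = E_i} d(y_i,x_j) = 0 \qquad \text{for all } i,
  \end{gather*}
  which is a $G_\delta$ condition.
  So $\bG$ is the union of a $G_\delta$ set and a closed set in a compact metrisable space, and it is Polish.

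  Finally, any open set $W \subseteq \tS_{C \times C}(T)$ is defined by a condition $\varphi(u,v) > 0$.
  We claim that
  \begin{gather*}
    \tau(W \cap \bG) = (W \cap \bB) \cup \Bigl\{ \tp(u) : u \neq \infty, \ \sup_v \varphi(u,v) > 0 \Bigr\},
  \end{gather*}
  which is open in $\bB$.
  The inclusion $\subseteq$ is clear, and $\tau$ fixes $W \cap \bB$.
  If $u \neq \infty$ and $\sup_v \varphi(u,v) > 0$, then $\varphi(u,v) > 0$ for some $v \in C(M_u)$.
  By Lemma~\ref{lem:Codes} we may take $v$ to be a code for $M_u$, and then $\tp(u,v) \in W \cap \bG$.
\end{proof}

\section{Recovering the theory}
\label{sec:Reconstruction}

We first recover the binary formulas on $C$, following \cite{BY2}.

\begin{dfn}
  \label{dfn:UCC}
  A continuous function $f \colon \bG \rightarrow \bR$ is \emph{UCC} (uniformly continuous and continuous) if for each $\eps > 0$, the basis has a neighbourhood $U$ in $\bG$ such that $|f(g) - f(h)| < \eps$ whenever $h \in UgU$.
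\end{dfn}

\begin{prp}
  \label{prp:UCC}
  Restriction to $\bG$ is a bijection, preserving the uniform norm, from the formulas on $C \times C$ onto the UCC functions.
\end{prp}
\begin{proof}
  Since $\bB$ is the zero-set of $d$ in the compact space $\tS_{C \times C}(T)$, the sets $U_\delta = \{ \tp(u,v) \in \bG : d(u,v) < \delta \}$ form a basis of neighbourhoods of $\bB$ in $\bG$.
  Formulas are uniformly continuous, so their restrictions are UCC.
  Restriction preserves the norm because $\bG$ is dense.

  Conversely, let $f$ be UCC.
  Let $p \in \tS_{C \times C}(T)$ and $\eps > 0$, and choose $\delta$ such that $U_\delta$ is as in Definition~\ref{dfn:UCC}.
  Realise $p$ in a separable model, and choose two codes $u_0,v_0$ for this model, at distance less than $\delta$ from the two coordinates of the realisation.
  Let $g_0 = \tp(u_0,v_0) \in \bG$.
  By the continuity of $f$ and Urysohn's Lemma, there is a formula $\chi \geq 0$ that vanishes at $g_0$, such that $|f - f(g_0)| < \eps$ on $\bG \cap \{\chi < \delta\}$.
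  The condition
  \begin{gather*}
    \inf_{u',v'} \, \max \bigl( \chi(u',v'), d(u,u'), d(v,v') \bigr) < \delta
  \end{gather*}
  defines an open neighbourhood $V$ of $p$.

  Let $g = \tp(u,v) \in V \cap \bG^\circ$.
  The infimum may be computed in $M_u = M_v$, and by Lemma~\ref{lem:Codes}, over the codes for this model.
  We obtain $h = \tp(u',v') \in \bG \cap \{\chi < \delta\}$ such that
  \begin{gather*}
    h = \tp(u',u) \, g \, \tp(v,v') \in U_\delta g U_\delta.
  \end{gather*}
  Hence $|f(g) - f(g_0)| < 2\eps$.
  This shows that the restriction of $f$ to the dense set $\bG^\circ$ has oscillation zero at every $p$, so it extends to a continuous function on $\tS_{C \times C}(T)$.
  By continuity, the extension agrees with $f$ on all of $\bG$.
\end{proof}

We can now define a theory $T_\bG$, using nothing but the topological groupoid $\bG$.
Choose a sequence $(f_n)$ that is uniformly dense among the UCC functions with values in $[-1,1]$.
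The language $\cL_\bG$ has one sort, and binary predicates $P_n$ with values in $[-1,1]$, where $P_n$ is $2^n$-Lipschitz in each argument.
For $e \in \bB$, equip the fibre $e\bG = \tau^{-1}(e)$ with $P_n(g,h) = f_n(g^{-1} h)$ and with
\begin{gather}
  \label{eq:Distance}
  d'(g,h) = \sup_n \, 2^{-n} \sup_k \, \max \bigl( |P_n(g,k) - P_n(h,k)|, |P_n(k,g) - P_n(k,h)| \bigr),
\end{gather}
where $k$ ranges over the fibre.
This makes $e\bG$ a pre-structure, with distance $d'$.
Let $T_\bG$ be the common theory of the completions of those fibres that have more than one point.

On the other side, each $f_n$ is the restriction of a formula on $C \times C$, which we also call $P_n$.
These formulas are dense among the $[-1,1]$-valued formulas on $C \times C$.
With $k$ ranging over $C$, the expression \eqref{eq:Distance} defines a formula $d'$ on $C \times C$.
It is a distance, since $d'(u,v) = 0$ implies $P_n(u,u) = P_n(v,u)$ for all $n$, and so $d(v,u) = d(u,u) = 0$.
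Thus $C(M)$ is an $\cL_\bG$-structure for every $M \vDash T$.

\begin{lem}
  \label{lem:Fibres}
  The theory $T_\bG$ is the common theory of the structures $C(M)$, for $M \vDash T$.
\end{lem}
\begin{proof}
  The fibre over the type of a root is a single point.
  Any other $e \in \bB$ is the type of a code $u$ for a separable model $M$, and every separable model has a code.
  The map $v \mapsto \tp(u,v)$ is a bijection from the codes for $M$ onto $e\bG$.
  Indeed, it is injective since $v \in \dcl(u)$.
  It is onto since each member of $e\bG$ is of the form $\tp(u,v)$, with $v$ in an elementary extension of $M$, and then $M_v = M$.
  In particular, $e\bG$ has more than one point.

  We have $\tp(u,v)^{-1} \tp(u,w) = \tp(v,w)$, so this bijection preserves each $P_n$.
  As codes are dense, it also preserves $d'$, and the completion of $e\bG$ is isomorphic to $C(M)$.
  We conclude by the L\"owenheim--Skolem Theorem.
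\end{proof}

\begin{prp}
  \label{prp:BiInterpretation}
  The theories $T$ and $T_\bG$ are bi-interpretable.
\end{prp}
\begin{proof}
  We first show that every formula of $T$ on $C^m$ is equivalent to an $\cL_\bG$-formula.
  By the Stone--Weierstrass Theorem, it suffices to show that $\cL_\bG$-formulas separate the points of $\tS_{C^m}(T)$.
  Let $\bar u \in C(M)^m$ and $\bar u' \in C(M')^m$ have the same $\cL_\bG$-type, where $M$ is separable and $M'$ is $\aleph_1$-saturated.
  Let $w$ be a code for $M$.
  By saturation, there is $w' \in C(M')$ such that $\bar u w$ and $\bar u' w'$ have the same $\cL_\bG$-type.
  The $P_n$ are dense, so $\tp(u_k,w) = \tp(u'_k,w')$ in the sense of $T$, for each $k < m$.
  Since each $u_k$ belongs to $\dcl(w)$, it follows that $\tp(\bar u) = \tp(\bar u')$.

  Next, let $E$ be a sort of $\cL$.
  Choose $i$ with $E_i = E$, and a finite upper bound $t_0$ for the formula $r_{\{i\}}$.
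  By Lemma~\ref{lem:Cone}, the cone $C_E = C(r|_{\{i\}})$ is a quotient of $C$.
  The definable injection $y \mapsto (y,t_0)$ identifies $E$ with a definable subset of $C_E$.
  By the first paragraph, the pseudo-distance that defines $C_E$, and the distance to $E$ in $C_E$, are given by $\cL_\bG$-formulas.
  Moreover, any formula on a finite product of sorts of $\cL$ and copies of $C$ extends to the corresponding product of sorts $C_E$ and $C$.
  It then lifts to a power of $C$, where it is again an $\cL_\bG$-formula.

  Let $T^+$ be the interpretational expansion of $T$ that names $C$, the predicates $P_n$, and the above identifications.
  We have just interpreted all the sorts and symbols of $T^+$ in its $\cL_\bG$-reduct.
  The assertions that these data form an interpretation, and the translations of the axioms of $T^+$, are $\cL_\bG$-conditions true in every $C(M)$.
  By Lemma~\ref{lem:Fibres}, they belong to $T_\bG$, which is the $\cL_\bG$-reduct of $T^+$.
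  So $T^+$ is an interpretational expansion of $T_\bG$ as well.
\end{proof}

\begin{thm}
  \label{thm:Main}
  For every theory $T$ in a countable language, $\bG(T)$ is an open Polish topological groupoid, which up to isomorphism does not depend on the choice of a rich cost.
  The theory $T_{\bG(T)}$, constructed from this groupoid alone, is bi-interpretable with $T$.
  Two theories $T$ and $T'$ in countable languages are bi-interpretable if and only if $\bG(T) \cong \bG(T')$ as topological groupoids.
\end{thm}
\begin{proof}
  Definition~\ref{dfn:Groupoid} only refers to the sort $C$ and its root, so isomorphic cones give isomorphic groupoids.
  The first two assertions now follow from Proposition~\ref{prp:Groupoid}, Theorem~\ref{thm:Uniqueness} and Proposition~\ref{prp:BiInterpretation}.

  If $T$ and $T'$ are bi-interpretable, then the basic sorts of $T'$ form a sufficient family for $T$.
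  By Theorem~\ref{thm:Uniqueness} the two cones are isomorphic, and so are the two groupoids.
  Conversely, given an isomorphism $\bG(T) \cong \bG(T')$, use it to transfer the sequence $(f_n)$.
  Then $T_{\bG(T)} = T_{\bG(T')}$, and this theory is bi-interpretable with both $T$ and $T'$.
\end{proof}

\section{Further properties of the cone}
\label{sec:Further}

The \emph{Cantor fan} is the space $2^\bN \times [0,\infty]$, with $2^\bN \times \{\infty\}$ collapsed to a point.
An \emph{endpoint} of a subcontinuum is a point that is an end of every arc of the subcontinuum containing it.
By a theorem of Charatonik \cite{Ch} and of Bula and Oversteegen \cite{BO}, all non-degenerate subcontinua of the Cantor fan with a dense set of endpoints are homeomorphic.
This space is the \emph{Lelek fan}.

\begin{prp}
  \label{prp:Lelek}
  If $T$ is complete, then the basis of $\bG(T)$ is homeomorphic to the Lelek fan.
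\end{prp}
\begin{proof}
  Let $J$ be the infinite set of indices of sort $2$, and let $s = r|_J$, which is rich over $\{2\}$.
  Since $T$ is complete, each $s_F$ is just a function $2^F \rightarrow \bR$.
  Therefore $L = C(s)$ is a closed subset of the Cantor fan over $2^J$, the same in all models.
  It is the union of the arcs $\{z\} \times [s(z),\infty]$ for $s(z) < \infty$, and such $z$ exist by Lemma~\ref{lem:Extension}.
  These arcs meet at the root, so $L$ is a non-degenerate continuum, and each $(z,s(z))$ with $s(z) < \infty$ is an endpoint.

  Let $(z,t) \in L$ with $t < \infty$, and fix $F \subseteq J$ and $\eps > 0$.
  Apply richness to the normalised formula $\varphi(y) = \bigl(t - s_F(z_F)\bigr) y$, where $y \in \{0,1\}$.
  We get $j \in J \setminus F$ such that $|s_{F \cup \{j\}}(z_F,1) - t| \leq \eps$.
  By Lemma~\ref{lem:Extension}, the tuple $(z_F,1)$ extends to $z' \in 2^J$ with $|s(z') - t| \leq 2\eps$.
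  Thus endpoints approximate every point other than the root, and hence the root too.
  So $L$ is the Lelek fan.

  By Lemma~\ref{lem:Cone}, the projection $C \rightarrow L$ induces a continuous surjection $\tS_C(T) \rightarrow L$.
  By compactness, it remains to check that it is injective.
  It preserves $t$, and the root has a unique type.
  So let $(a,t)$ and $(b,t)$ have distinct types, with $t < \infty$.
  There are a finite $F \subseteq I$ and a formula $\psi(x_F)$ such that $\psi(a_F) = 0$ and $\psi(b_F) = 1$.
  Lemma~\ref{lem:Witness}, applied to $|\psi(x_F) - y|$ with $y \in \{0,1\}$ and $\eps = 1/2$, gives $j \in J$ such that $a_j = 0$ and $b_j = 1$.
\end{proof}

It remains to compare our groupoid with the original one.
The construction of \cite{BY2} starts with a sort $D$ that maps definably onto every countable product of basic sorts, so $\{D\}$ is sufficient.
It also uses a sequence $\Phi$ of normalised formulas $\varphi_n(x_{<n},y)$ on $D^n \times D$.
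Every normalised formula on any $D^m \times D$ is required to be approximated uniformly, to any precision, by $\varphi_k$ for arbitrarily large $k$.
One then forms the sort
\begin{gather*}
  D^*_\Phi = \bigl\{ (\alpha,x) \in [0,1] \times D^\bN : \alpha \varphi_n(x_{<n},x_n) \leq 1 \ \text{for all } n \bigr\},
\end{gather*}
with $\{0\} \times D^\bN$ collapsed to a root.
The groupoid $\bG^*(T)$ is obtained from $D^*_\Phi$ as in Definition~\ref{dfn:Groupoid}.

\begin{prp}
  \label{prp:Comparison}
  The sort $D^*_\Phi$ is the cone of a rich cost over $\{D\}$.
  Consequently, $\bG^*(T) \cong \bG(T)$.
\end{prp}
\begin{proof}
  Let $\ell(\xi) = \log \max(1,\xi)$, an increasing $1$-Lipschitz function.
  The formulas
  \begin{gather*}
    s_0 = 0, \qquad s_{n+1} = \max\bigl( s_n, \ell \circ \varphi_n(x_{<n},x_n) \bigr)
  \end{gather*}
  satisfy $\inf_{x_n} s_{n+1} = s_n$, so they define a cost $s$ on $D^\bN$.
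  The substitution $\alpha = e^{-t}$ identifies $D^*_\Phi$ with $C(s)$.

  To see that $s$ is rich, let $\varphi(x_F,y)$ be normalised and let $\eps > 0$.
  Choose $K$ such that $K \eps \geq e^{s_F + \varphi}$ everywhere, and let $\theta = \min( e^{s_F + \varphi}, K\varphi )$.
  Then $\theta$ is normalised.
  The formula $\max(s_F, \ell \circ \theta)$ lies between $s_F$ and $s_F + \varphi$, and equals the latter wherever $\varphi \geq \eps$.
  It is therefore within $\eps$ of $s_F + \varphi$.
  Now choose $k \supseteq F$ with $|\varphi_k - \theta| \leq \eps$, so $s_{k+1}$ is within $\eps$ of $\max\bigl(s_k, \ell \circ \theta(x_F,x_k)\bigr)$.
  Taking the infimum over $x_{k \setminus F}$, we see that $s_{F \cup \{k\}}$ is within $\eps$ of $\max\bigl(s_F, \ell \circ \theta(x_F,x_k)\bigr)$, and thus within $2\eps$ of $s_F + \varphi(x_F,x_k)$.

  The last assertion follows from Theorem~\ref{thm:Uniqueness}.
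\end{proof}

\end{document}
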